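\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Darboux integrability and minimal fractional decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A system $u_{xy}=F(x,y,u,u_x,u_y)$ with $n$ unknowns is Darboux integrable if it has $n$ independent integrals along each characteristic. It has been conjectured that this happens exactly when, for each characteristic, there are $n$ independent families of symmetries depending on an arbitrary function. We prove this conjecture, and extend it to all regular analytic systems in two independent variables whose general solution depends on functions of one variable. The symmetries are read off from a minimal fractional decomposition of a rational matrix pseudodifferential operator. For the systems $u_{xy}=F$, the degrees of minimal denominators count the integrals of each order, and so replace the Laplace invariants. The results are applied to B\"acklund transformations, to systems with an explicit general solution, and to lattice equations.
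\end{abstract}

\section{Introduction}

Let $\K$ be a differential field with derivation $\partial$. Carpentier, De Sole and Kac \cite{CDSK12} showed that a matrix over the skewfield $\K(\partial)$ has a minimal fractional decomposition $AB^{-1}$, unique up to an invertible right factor, and that minimality is unaffected by extending $\K$. They use the uniqueness to bring a decomposition found over a large field down to a smaller one. In the present paper this idea is applied to nonlinear partial differential equations.

Consider first a system
\begin{equation}\label{eq:main}
u_{xy}=F(x,y,u,u_x,u_y),\qquad u=(u^1,\dots,u^n).
\end{equation}
It is called \emph{Darboux integrable} if it has $n$ independent integrals killed by the total derivative $D_x$, and $n$ killed by $D_y$. A \emph{symmetry driver} is a column of differential operators which maps an arbitrary function of $x$, or of $y$, to a symmetry. The conjecture that we address says that \eqref{eq:main} is Darboux integrable if and only if it has $n$ independent drivers of each kind. It is discussed by Startsev in \cite{St17a}, \cite{St17b}; see also \cite{SS08}.

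For $n=1$ the conjecture is a theorem, since both properties are equivalent to the termination of the sequence of Laplace invariants \cite{SZ95}, \cite{AK97}, \cite{AJ97}, \cite{ZS01}. For $n>1$ these invariants are matrices which may degenerate, and the sequence need not exist \cite{ZSt03}. The strongest result known to us is \cite[Theorem 3.2]{St17a}: full sets of drivers exist if and only if there are full sets of \emph{formal} integrals, that is, integrals of the linearized system. This proves the ``only if'' part, and leaves open the passage from formal integrals to genuine ones. The same gap remains for scalar semi-discrete and discrete equations \cite{St17b}.

We prove the conjecture in a much more general form. Let $\E$ be an analytic system in two independent variables, regular in the sense of Section 3, with characteristic directions $X_1,\dots,X_p$ of multiplicities $m_1,\dots,m_p$. It may have any order, and may be fully nonlinear or overdetermined. We show in Theorem \ref{th:main} that, near a generic point, the following properties are equivalent:
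\begin{enumerate}[$(i)$]
\item for each $a$ there are $m_a$ independent integrals along $X_a$;
\item for each $a$ there are $m_a$ independent drivers attached to $X_a$;
\item property $(ii)$ holds with coefficients in some differential field extension, so that nonlocal drivers are allowed;
\item for each $a$ the $\K[X_a]$-torsion of the linearization has multiplicity $m_a$.
\end{enumerate}
It follows that Darboux integrability is preserved by B\"acklund transformations, and that a system with an explicit general solution is Darboux integrable.

For the systems \eqref{eq:main} we also obtain a Laplace test. On solutions of the linearization, $D_y^j$ acts as a rational matrix pseudodifferential operator $R_j$ in $D_x$. If $d_k$ is the degree of the minimal common denominator of $R_1,\dots,R_k$, then the number of independent integrals of order $k$ is exactly $n-(d_k-d_{k-1})$. Finally, we close the gap for birational semi-discrete and discrete systems. There the integrals that we produce may depend on the lattice site, and we do not decide whether they can always be chosen autonomous.

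Apart from \cite{CDSK12}, one idea is borrowed from control theory. There it is known that the uncontrollable part of the linearization of a nonlinear system is an integrable Pfaffian system \cite{AMP95}, \cite{AKM96}. Lemma \ref{lem:frob} is a version of this fact, and we include a proof. A different structure theory, which starts from the integrals, is developed in \cite{AFV09}.

\section{Some preliminaries on fractional decompositions}

Let $\K$ be a field of characteristic $0$ with a derivation $\partial$. The ring $\K[\partial]$ is a left and right principal ideal domain with skewfield of fractions $\K(\partial)$. A matrix $B\in M_n(\K[\partial])$ is \emph{non-degenerate} if it is invertible over $\K(\partial)$. The degree $d(B)$ of its Dieudonn\'e determinant is then the dimension over $\K$ of $\K[\partial]^n/\K[\partial]^nB$, where $\K[\partial]^n$ is the module of rows. This is seen by making $B$ triangular \cite[Lemma 3.1]{CDSK12}.

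The first lemma is a rectangular form of the main theorem of \cite{CDSK12}; see also \cite{CDSK13}.

\begin{lemma}\label{lem:min}
Let $R$ be an $l\times n$ matrix over $\K(\partial)$, and let $\Lambda=\K[\partial]^n+\K[\partial]^lR$. There are matrix differential operators $A,B$, with $B$ non-degenerate, such that
$$R=AB^{-1},\qquad \Lambda=\K[\partial]^nB^{-1},\qquad \dim\Lambda/\K[\partial]^n=d(B).$$
Any right fractional decomposition of $R$ has the form $(AQ)(BQ)^{-1}$ with $Q\in M_n(\K[\partial])$.
\end{lemma}

\begin{proof}
The module $\Lambda$ is finitely generated and torsion free of rank $n$, hence free. If the rows of $G$ form a basis, then $1=BG$ and $R=AG$ for matrix differential operators $A,B$. Right multiplication by $B$ identifies $\Lambda/\K[\partial]^n$ with $\K[\partial]^n/\K[\partial]^nB$. If $R=A_1B_1^{-1}$, then $\Lambda\subset\K[\partial]^nB_1^{-1}$. Hence $B^{-1}=QB_1^{-1}$, that is, $B_1=BQ$.
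\end{proof}

We call $AB^{-1}$ the \emph{minimal} decomposition of $R$. The next lemma is the descent argument of \cite[Section 6]{CDSK12}, with a derivation allowed in place of a Galois automorphism.

\begin{lemma}\label{lem:descent}
Let $\tau$ be a derivation (resp.\ an automorphism) of $\K$ commuting with $\partial$, and let $\C$ be its kernel (resp.\ fixed field). Let $\tau$ act on the coefficients of operators. Suppose that $B\in M_n(\K[\partial])$ is non-degenerate and $\tau(B)\in B\,M_n(\K[\partial])$. Then $B=B_0Q$, where $B_0\in M_n(\C[\partial])$ and $Q$ is invertible in $M_n(\K[\partial])$.
\end{lemma}

\begin{proof}
Let $N$ be the right module spanned by the columns of $B$. It is $\tau$-stable. Writing operators as $\sum\partial^ia_i$, we regard the elements of $N$ of order at most $k$ as a $\tau$-stable subspace of a coordinate space over $\K$. If $v$ belongs to its reduced echelon basis, then $\tau v$ (resp.\ $\tau v-v$) lies in the subspace and vanishes at all pivots, so it is zero. Hence $N=N_0\otimes_\C\K$, where $N_0$ consists of the elements of $N$ with coefficients in $\C$. The right $\C[\partial]$-module $N_0$ is free, and a basis of it is a basis of $N=N_0\otimes_{\C[\partial]}\K[\partial]$. Take this basis for the columns of $B_0$.
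\end{proof}

\section{The linearization of a system}

Let $\E$ be a complex analytic system for $u=(u^1,\dots,u^n)$, with independent variables $x,y$. We assume that it is \emph{regular} in the following sense. For large $k$, its prolongation $\E_k$ in the space of $k$-jets is a manifold submersing onto the $(x,y)$-plane, and $\E_{k+1}\to\E_k$ is an affine bundle of rank $m$ independent of $k$. Thus the general solution depends on $m$ functions of one variable. Examples are \eqref{eq:main}, and all systems $\partial_y^ku=F$ where $F$ has order at most $k$ and does not contain $\partial_y^ku$.

Fix a connected open subset of some $\E_k$, and let $\K$ be the field of meromorphic functions on its preimages in the higher prolongations. The total derivatives $D_x,D_y$ are commuting derivations of $\K$. An \emph{extension} of $\K$ is a larger field with commuting derivations extending them. \emph{Shrinking} means passing to a smaller connected open set, possibly in a higher prolongation. It replaces $\K$ by an extension.

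Let $\Omega$ be the $\K$-space of $1$-forms, and let $M\subset\Omega$ consist of the contact forms, those vanishing on $D_x$ and $D_y$. Lie derivatives make $M$ a module over the noetherian ring $\D=\K[D_x,D_y]$. It is generated by the entries of the column
$$\theta=du-u_x\,dx-u_y\,dy,$$
and the relations are the linearized equations. A \emph{symmetry} is a solution $f\in\K^n$ of the linearized equations, or equivalently a $\D$-homomorphism $M\to\K$, $\theta\mapsto f$.

A \emph{direction} is a non-zero element $X\in\K D_x+\K D_y$, taken up to a factor. It generates a prime ideal in the polynomial ring $\gr\D$. Let $N$ be a finitely generated $\D$-module whose good filtrations grow at most linearly. Its \emph{multiplicity} $e_X(N)$ is the length of the localization of $\gr N$ at this ideal. It does not depend on the good filtration, and it is additive in short exact sequences \cite[Appendix D]{HTT08}. It is unchanged by extensions of $\K$.

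For the filtration by order, the homogeneous components of $\gr M$ eventually have dimension $m$. So the support of $\gr M$ is a finite union of lines, and after shrinking we may and do assume that these are defined over $\K$. They give the \emph{characteristic directions} $X_1,\dots,X_p$, with multiplicities $m_a=e_{X_a}(M)$ adding up to $m$. A subquotient of $M$ is finite-dimensional over $\K$ if and only if all its multiplicities vanish. For \eqref{eq:main}, the characteristic directions are $D_x$ and $D_y$, each of multiplicity $n$.

We denote by $T_X(N)$ the torsion of $N$ as a $\K[X]$-module. It is the union of the finite-dimensional $X$-stable subspaces. We write $T_X=T_X(M)$, and call $N$ \emph{$X$-finite} if $N=T_X(N)$. An extension of an $X$-finite module by an $X$-finite module is $X$-finite.

\begin{lemma}\label{lem:tors}
Let $X,Y$ be distinct directions and let $N$ be a finitely generated $\D$-module.
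\begin{enumerate}[(a)]
\item $T_X(N)$ is a $\D$-submodule, and $T_X(\tilde\K\otimes N)=\tilde\K\otimes T_X(N)$ for any extension $\tilde\K$.
\item If $N$ is $X$-finite, then it is finitely generated over $\K[Y]$, of rank $e_X(N)$, and all its other multiplicities vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $[X,Y]\in\K X+\K Y$. Hence, if a subspace $U$ is $X$-stable, so is $U+YU$. This shows that $T_X(N)$ is a submodule. The finitely generated $\K[X]$-submodules of $N/T_X(N)$ are free, and they remain free after extension. This proves (a).

For (b), choose a finite-dimensional $X$-stable subspace $U$ generating $N$. The spaces $U+YU+\dots+Y^kU$ are $X$-stable and form a good filtration. So $X$ acts as zero on $\gr N$, and the claims follow.
\end{proof}

\section{Torsion forms and integrals}

Let $z=(z_1,\dots,z_l)$ be a finite set of coordinates. A subspace of $\Omega$ is \emph{defined in $z$} if it is spanned by forms $\sum a_s(z)\,dz_s$. Every finite-dimensional subspace is defined in the coordinates of some $\E_k$. We write $X^\perp\subset\Omega$ for the annihilator of $X$.

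In the next lemma $\tau$ is the Lie derivative along a direction $X$. For use in Section 7, we also allow $\tau$ to be an automorphism of the algebra of forms commuting with $d$.

\begin{lemma}\label{lem:frob}
Let $U\subset\Omega$ be a $\tau$-stable subspace defined in $z$. It is contained in a $\tau$-stable subspace $\hat U$, also defined in $z$, such that $d\hat U\subset\hat U\wedge\Omega$. If $\tau$ is the Lie derivative along $X$ and $U\subset X^\perp$, then one can choose $\hat U\subset X^\perp$.
\end{lemma}

\begin{proof}
Let $\bar\Omega=\Omega/U$. The map $\alpha\mapsto d\alpha \bmod U\wedge\Omega$ from $U$ to $\Lambda^2\bar\Omega$ is $\K$-linear and commutes with $\tau$. So its image $C$ is finite-dimensional and $\tau$-stable. Let $S\subset\bar\Omega$ be spanned by the contractions $\iota_\varphi c$, where $c\in C$ and $\varphi\in\bar\Omega^*$. Depending on the nature of $\tau$, we have
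$$\tau(\iota_\varphi c)=\iota_{\tau\varphi}c+\iota_\varphi(\tau c)
\quad\text{or}\quad
\tau(\iota_\varphi c)=\iota_{\tau\varphi}(\tau c),$$
where $\tau\varphi$ denotes the dual action. Hence $S$ is $\tau$-stable, and so is its preimage $U'\subset\Omega$. Since $S$ can be computed from a basis of $U$ written in $z$, the space $U'$ is defined in $z$.

If $U\subset X^\perp$, then $\iota_Xd\alpha=\tau\alpha\in U$ for $\alpha\in U$. Hence $\iota_XC=0$, and $U'\subset X^\perp$.

Now repeat the construction with $U'$. The dimensions are bounded by $l$, so we reach a space for which $S=0$. For this space $C=0$, as required.
\end{proof}

An \emph{$X$-integral} is a function $w\in\K$ with $Xw=0$. Suppose that $I$ is an $X$-integral with $(D_xI,D_yI)\neq0$. Choose $J\in\{x,y\}$ with $XJ\neq0$, rescale $X$, and choose a direction $Y$, so that
\begin{equation}\label{eq:frame}
XI=0,\quad XJ=1,\qquad YI=1,\quad YJ=0.
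\end{equation}
Then $[X,Y]$ kills $I$ and $J$, so it is zero. In particular $Y$ maps $X$-integrals to $X$-integrals.

\begin{definition}
The $X$-integrals $w_1,\dots,w_r$ are \emph{independent} if, for some $I$ as above, the functions $I$ and $Y^kw_i$ ($k\geq0$, $1\leq i\leq r$) are functionally independent.
\end{definition}

For an $X$-integral $w$ put $\theta_w=dw-Y(w)\,dI$. Then
$$\theta_w\in M,\qquad X\theta_w=0,\qquad Y\theta_w=\theta_{Yw}.$$
Since $dI\notin M$, the $w_i$ are independent if and only if the $\theta_{w_i}$ are linearly independent over $\K[Y]$.

\begin{proposition}\label{prop:int}
The number of independent $X$-integrals is at most $e_X(T_X)$. After shrinking, this bound is attained.
\end{proposition}

\begin{proof}
The bound follows from Lemma \ref{lem:tors}(b), since $\theta_w\in T_X$. Suppose that $e_X(T_X)>0$, and let $Z$ be another direction. The module $T_X\cap T_Z$ is finite-dimensional by Lemma \ref{lem:tors}(b). Choose a finite-dimensional $X$-stable subspace $U$ which generates $T_X$ and has larger dimension than $T_X\cap T_Z$.

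By Lemma \ref{lem:frob} and the Frobenius theorem, after shrinking we have $U\subset\hat U=\sum_i\K\,dw_i\subset X^\perp$. Thus the $w_i$ are $X$-integrals. If all their total derivatives vanished, all $dw_i$ would lie in $T_X\cap T_Z$, contrary to the choice of $U$. So one of the $w_i$ can serve as $I$. If $\sum c_i\,dw_i$ is a contact form, then evaluation on $Y$ shows that it equals $\sum c_i\theta_{w_i}$. Hence the $\theta_{w_i}$ generate $T_X$ over $\K[Y]$, and $e_X(T_X)$ of them are linearly independent.
\end{proof}

Note that nothing was assumed here about the other characteristic directions.

\section{Darboux integrability}

Let $E_X=\D/\D X$, and let $g$ be the class of $1$. This module is $X$-finite, and $E_X=\K[Y]g$ is free of rank one over $\K[Y]$ for any direction $Y\neq X$.

\begin{definition}
An \emph{$X$-driver} is a column $\sigma\in\K[Y]^n$ such that $\theta\mapsto\sigma g$ defines a $\D$-homomorphism $M\to E_X$. A set of $s$ drivers is \emph{independent} if the image of the resulting map $M\to E_X^s$ has rank $s$ over $\K[Y]$.
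\end{definition}

A driver maps every $X$-integral to a symmetry. Conversely, suppose that $I$ is as in \eqref{eq:frame}, and that $\sigma$ maps every function of $I$ to a symmetry. Then $\sigma$ is a driver, because an element of $\D=\K[Y]\oplus\D X$ killing all functions of $I$ lies in $\D X$. So for \eqref{eq:main} this is the usual notion.

We consider the following conditions, each imposed for all $a=1,\dots,p$:
\begin{enumerate}[$(i)$]
\item after shrinking, there are $m_a$ independent $X_a$-integrals;
\item after shrinking, there are $m_a$ independent $X_a$-drivers;
\item over some extension of $\K$, there are $m_a$ independent $X_a$-drivers;
\item $e_{X_a}(T_{X_a})=m_a$.
\end{enumerate}
A system satisfying $(i)$ is called \emph{Darboux integrable}.

\begin{example}
For the Liouville equation $u_{xy}=e^u$, take $X=D_y$, $Y=D_x$, $I=x$ and $w=u_{xx}-\frac12u_x^2$. Then $\theta_w=(Y^2-u_xY)\theta$, and modulo $T_Y$ we have
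$$\begin{pmatrix}\theta\\ X\theta\end{pmatrix}
=\begin{pmatrix}Y+u_x\\ e^u\end{pmatrix}\big(Y^3+2wY+w_x\big)^{-1}\theta_w .$$
This decomposition is minimal. The coefficients of its denominator are integrals, and the first entry of its numerator is the well-known driver $D_x+u_x$. Proposition \ref{prop:drivers} shows that this is what happens in general.
\end{example}

\begin{theorem}\label{th:main}
For every regular system $\E$, conditions $(i)$--$(iv)$ are equivalent.
\end{theorem}

\begin{proposition}\label{prop:converse}
Condition $(iii)$ implies condition $(iv)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:tors}(a), we may replace $\K$ by the extension. Let $\varphi_a:M\to E_{X_a}^{m_a}$ be given by the drivers. Its image has multiplicity $m_a$ at $X_a$, so $e_{X_a}(\Ker\varphi_a)=0$. Hence $N_0=\bigcap_a\Ker\varphi_a$ has all multiplicities zero, and is finite-dimensional.

Let $N_a=\bigcap_{b\neq a}\Ker\varphi_b$. The quotient $M/N_a$ embeds in $\bigoplus_{b\neq a}E_{X_b}^{m_b}$, whose multiplicity at $X_a$ is zero. So $e_{X_a}(N_a)=m_a$. On the other hand, $N_a/N_0$ embeds in $E_{X_a}^{m_a}$. Therefore $N_a$ is $X_a$-finite, that is, $N_a\subset T_{X_a}$.
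\end{proof}

\begin{proposition}\label{prop:drivers}
Suppose that $(iv)$ holds, and that $w_1,\dots,w_r\in\K$ are independent $X$-integrals, where $X=X_a$ and $r=m_a$. Then there is a surjective $\D$-homomorphism $M\to E_X^r$.
\end{proposition}

\begin{proof}
Choose $X,Y$ as in \eqref{eq:frame}, and let $T'=\sum_{b\neq a}T_{X_b}$. By $(iv)$, the module $M/(T'+T_X)$ has all multiplicities zero, so it is finite-dimensional. Hence $M/T'$ is $X$-finite. Since $e_X(T')=0$, Lemma \ref{lem:tors}(b) shows that $M/T'$ is finitely generated of rank $r$ over $\K[Y]$. Its torsion $T_Y(M/T')$ is a finite-dimensional $\D$-submodule. Let $N$ be the quotient by it. This is a $\D$-module, free of rank $r$ over $\K[Y]$.

The entries of the column $\omega=(\theta_{w_i})$ freely generate a $\K[Y]$-module, which is also a $\D$-submodule of $M$. It meets the kernel of $M\to N$ trivially, because this kernel has multiplicity zero at $X$. So $\omega$ is a basis of $\K(Y)\otimes_{\K[Y]}N$.

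Let $\Theta$ be a finite column of generators of $N$ over $\K[Y]$. Then $\Theta=R\,\omega$ for a rational matrix $R$. Let $R=AB^{-1}$ be its minimal decomposition. By Lemma \ref{lem:min}, $v=B^{-1}\omega$ is a basis of $N$.

Write $Xv=Gv$ with $G\in M_r(\K[Y])$. Since $X$ and $Y$ commute,
$$0=X\omega=\big(X(B)+BG\big)v,$$
so $X(B)=-BG$. By Lemma \ref{lem:descent}, $B=B_0Q$, where $X(B_0)=0$ and $Q$ is invertible. For the basis $v_0=Qv$ we have $\omega=B_0v_0$, and hence $B_0\,Xv_0=0$. As $B_0$ is non-degenerate and $N$ is free, $Xv_0=0$. Therefore $N\simeq E_X^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Condition $(iv)$ is unaffected by shrinking, by Lemma \ref{lem:tors}(a). So $(i)$ and $(iv)$ are equivalent by Proposition \ref{prop:int}. Together they imply $(ii)$ by Proposition \ref{prop:drivers}. Clearly $(ii)$ implies $(iii)$, and $(iii)$ implies $(iv)$ by Proposition \ref{prop:converse}.
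\end{proof}

\begin{remark}
In Proposition \ref{prop:drivers}, write $\theta=Sv_0$ in $N$. The columns of $S$ are drivers, and they give all of them. Indeed, a homomorphism $M\to E_X$ kills every submodule of multiplicity zero at $X$, so it factors through $N$. Thus the $X$-drivers form a free right module of rank $r$ over $\C[Y]$, where $\C$ is the field of $X$-integrals.
\end{remark}

Let $\E'$ be another regular system, with field $\K'$ and module $M'$. A \emph{substitution} $\E'\to\E$ is a locally defined analytic map of the infinite prolongations which sends the planes spanned by the total derivatives isomorphically to one another. It is \emph{dominant} if the pull-back $\K'\otimes\Omega\to\Omega'$ is injective. Then $\K'$ is an extension of $\K$, and $\K'\otimes M$ is a submodule of $M'$. The substitution has \emph{finite rank} if this submodule has finite codimension. A \emph{B\"acklund transformation} is a pair $\E\leftarrow\E'\to\E''$ of dominant substitutions of finite rank.

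\begin{corollary}\label{cor:subst}
Let $\E'\to\E$ be a dominant substitution. If $\E'$ is Darboux integrable, so is $\E$. The converse holds if the substitution has finite rank. In particular, B\"acklund transformations preserve Darboux integrability.
\end{corollary}

\begin{proof}
Condition $(iv)$ says that $e_X(M/T_X)=0$ for every direction $X$. By Lemma \ref{lem:tors}(a), $\K'\otimes(M/T_X)$ embeds in $M'/T_X(M')$, which gives the first claim. For a substitution of finite rank, $M$ and $M'$ have the same characteristic directions, and this embedding has finite codimension. This gives the second.
\end{proof}

\begin{remark}
Take for $\E'$ the system $f_\beta=0$, $h_\alpha=0$ for vector functions $f,h$ of $\alpha,\beta$. It is Darboux integrable. Hence $\E$ is Darboux integrable whenever its general solution can be written by expressing $x,y,u$ through $\alpha,\beta$, arbitrary functions $f(\alpha),h(\beta)$ and finitely many of their derivatives. For one equation of second order, statements of this kind go back to Goursat \cite{Gou98}. See \cite{CI09} for B\"acklund transformations to the wave equation.
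\end{remark}

\section{Laplace ranks of the systems $u_{xy}=F$}

We return to \eqref{eq:main}, and put $X=D_x$, $Y=D_y$. The linearization is
$$XY\theta=aX\theta+bY\theta+c\,\theta,\qquad a=F_{u_x},\quad b=F_{u_y},\quad c=F_u,$$
and the entries of $\theta$, $X^i\theta$, $Y^j\theta$ ($i,j\geq1$) form a basis of $M$. Let $W_k$ be spanned by the entries of $\theta,\dots,Y^k\theta$. By induction on $k$,
\begin{equation}\label{eq:strip}
XW_k\subset W_k+\K^nX\theta .
\end{equation}
This has two consequences. First, $M^{(k)}=\K[X]^n\theta+W_k$ is $X$-stable, so $M/\K[X]^n\theta$ is a torsion $\K[X]$-module. Second, an element involving some $X^i\theta$ with $i\geq1$ is not torsion, since $X$ raises the largest such $i$. Hence $T_X\subset\K[Y]^n\theta$, and $U_k=T_X\cap W_k$ is the torsion of $M^{(k)}$.

By the first consequence, modulo $T_X$ we have $Y^j\theta=R_j\theta$ with unique $R_j\in M_n(\K(X))$. Explicitly,
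$$R_1=a+(X-b)^{-1}\big(c+ba-X(a)\big),\qquad R_{j+1}=Y(R_j)+R_jR_1 .$$
The recursion is obtained by clearing denominators and applying $Y$. The matrix $c+ba-X(a)$ is the first Laplace invariant.

\begin{definition}
Let $A_kB_k^{-1}$ be the minimal decomposition of the $kn\times n$ matrix with blocks $R_1,\dots,R_k$. Put $d_k=d(B_k)$ and $d_0=0$. The \emph{Laplace ranks} are the numbers $\rho_k=d_k-d_{k-1}$. The numbers $\bar\rho_k$ are defined by exchanging $x$ and $y$.
\end{definition}

For the Liouville equation, $R_1=X^{-1}e^u$ and $R_2=u_yR_1$, so $\rho_1=1$ and $\rho_2=0$.

An $X$-integral of order $k\geq1$ is a function $w(x,y,u,\dots,Y^ku)$. Its \emph{leading coefficient} is the row $\partial w/\partial(Y^ku)$.

\begin{theorem}\label{th:laplace}
After shrinking, the maximal number of $X$-integrals of order $k$ with linearly independent leading coefficients is $n-\rho_k$.
\end{theorem}

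\begin{proof}
The module $M^{(k)}/U_k$ is the module $\Lambda$ of Lemma \ref{lem:min} for the matrix with blocks $R_1,\dots,R_k$. Since $\K[X]^n\theta$ is free and has codimension $nk$ in $M^{(k)}$, we get $d_k=nk-\dim U_k$. So
$$n-\rho_k=\dim U_k-\dim U_{k-1}$$
is the dimension of the space of coefficients of $Y^k\theta$ in the elements of $U_k$. For an integral $w$ of order $k$, the form $\theta_w$ lies in $U_k$, and this coefficient is the leading coefficient of $w$. It remains to show that such forms, for integrals of order at most $k$, span $U_k$.

The space $U=U_k\oplus\K\,dy$ is the largest $X$-stable subspace of $V_0=W_k\oplus\K\,dy$. It is therefore the limit of the decreasing sequence
$$V_{i+1}=\{\alpha\in V_i\mid X\alpha\in V_i\}.$$
The functions of the variables $x$, $y$, $X^iu$ ($i\geq0$) and $Y^ju$ ($j\leq k$) form an $X$-stable field. The space $V_0$ is defined in finitely many of these variables, hence so are all $V_i$, and so is $U$.

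Let $\hat U\subset X^\perp=M\oplus\K\,dy$ be given by Lemma \ref{lem:frob}. The space $\hat U\cap M$ is finite-dimensional and $X$-stable, and it lies in $M^{(k)}$. Hence it lies in $U_k$, and $\hat U=U$. By the Frobenius theorem, after shrinking $U$ is spanned by differentials of functions. Since $U\subset V_0\subset X^\perp$, these functions are $X$-integrals of order at most $k$.
\end{proof}

We can now state the conjecture in the form of \cite{St17a}, where independence is measured by leading coefficients.

\begin{corollary}\label{cor:conj}
For the system \eqref{eq:main} the following are equivalent, after shrinking:
\begin{enumerate}[(a)]
\item for each of $D_x$, $D_y$ there are $n$ integrals with linearly independent leading coefficients;
\item for each of $D_x$, $D_y$ there are $n$ drivers with linearly independent leading coefficients;
\item $\rho_k=\bar\rho_k=0$ for large $k$.
\end{enumerate}
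\end{corollary}

\begin{proof}
Applying $Y$ to an $X$-integral raises its order and keeps its leading coefficient. So (a) and (c) are equivalent by Theorem \ref{th:laplace}. The rank of $T_X$ over $\K[Y]$ is the limit of $\dim U_k-\dim U_{k-1}=n-\rho_k$, so (c) is condition $(iv)$. Columns with independent leading coefficients form a non-degenerate matrix, so (b) implies $(ii)$.

By Theorem \ref{th:main}, it remains to deduce (b) from $(ii)$. Since $M/\K[Y]^n\theta$ is a torsion $\K[Y]$-module, $n$ independent $X$-drivers $\sigma_i=\alpha_iY^{k_i}+\cdots$ form a non-degenerate matrix. The coefficient of $Y^{k_i+1}g$ in the linearized equation gives $X(\alpha_i)=b\,\alpha_i$.

Suppose that the $\alpha_i$ are dependent. Take a shortest relation $\sum\alpha_ic_i=0$ with one coefficient equal to $1$. Applying $X-b$ shows that all $X(c_i)=0$. Choose $j$ with $c_j\neq0$ and $k_j$ maximal, and replace $\sigma_j$ by $\sum_i\sigma_ic_iY^{k_j-k_i}$. This is a driver of smaller order, and the matrix remains non-degenerate. After finitely many steps the leading coefficients are independent.
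\end{proof}

\section{Lattice equations}

Now let each of $X,Y$ be either a total derivative or the shift of a lattice variable, at least one of them being a shift. Consider the system
\begin{equation}\label{eq:lattice}
XYu=F(u,Xu,Yu),
\end{equation}
where $F$ may also depend on the continuous variable, if there is one. We assume that $F$ is rational, and that it is birational in $Yu$ if $X$ is a shift, in $Xu$ if $Y$ is a shift, and in $u$ if both are shifts.

Let $\K$ be the field of rational functions of the continuous variable and of the $X^iu$ and $Y^ju$, negative exponents being allowed for shifts. Then $X,Y$ act on $\K$ and on forms, and commute with $d$. Let $\A_X$ be $\K[X]$ for a derivative and $\K[X,X^{-1}]$ for a shift, and define $\A_Y$ in the same way. These rings are principal ideal domains. As before, $M$ is the space of contact forms, and $T_X$ is its $\A_X$-torsion. An $X$-driver is a column $\sigma\in\A_Y^n$ such that $\sigma g$ solves the linearization, where the symbol $g$ satisfies $Xg=0$ for a derivative and $Xg=g$ for a shift.

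Suppose that $X$ is a shift, and fix a solution. An \emph{$X$-integral} is a sequence of analytic germs $w^{(i)}$, $i\in\mathbb Z$, such that $X^iw^{(i)}$ does not depend on $i$. Here $w^{(i)}$ is a function of $u,\dots,Y^ku$ and of the continuous variable, defined near the values of the solution at the $i$-th site. We take the initial data of the solution algebraically independent over the field generated by the coefficients of $F$. When $X$ is a derivative, integrals are germs killed by $X$.

\begin{theorem}\label{th:lattice}
\begin{enumerate}[(a)]
\item If $T_X$ has rank $n$ over $\A_Y$, then \eqref{eq:lattice} has $n$ $X$-integrals with linearly independent leading coefficients.
\item The hypothesis of (a) holds if there are $n$ $Y$-drivers forming a non-degenerate matrix.
\item If, for each of $X,Y$, there are $n$ integrals in $\K$ with linearly independent leading coefficients, then for each of $X,Y$ there are $n$ drivers forming a non-degenerate matrix.
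\end{enumerate}
\end{theorem}

\begin{proof}
By the assumptions on $F$, inclusion \eqref{eq:strip} holds for the span of the $Y^j\theta$ with $j$ in any finite interval containing $0$. If $X$ is a shift, it also holds with $X^{-1}$ in place of $X$. As in Section 6, it follows that $M$ has rank $n$ over $\A_X$, and that $T_X\subset\A_Y^n\theta$. The same is true with $X$ and $Y$ exchanged.

(b) The drivers define a map $M\to\A_X^ng$ whose image has rank $n$ over $\A_X$. So its kernel lies in $T_X$. The target is a torsion $\A_Y$-module, hence so is $M/T_X$. Thus $T_X$ has rank $n$ over $\A_Y$.

(a) The $Y$-stable subspace $T_X$ has finite codimension in $\A_Y^n\theta$. So for large $k$ the coefficients of $Y^k\theta$ in the elements of $U_k=T_X\cap W_k$ span $\K^n$. Let $U$ be $U_k\oplus\K\,dy$ if $Y=D_y$, and $U_k$ otherwise. The last two paragraphs of the proof of Theorem \ref{th:laplace} apply, with Lemma \ref{lem:frob} used for $\tau=X$. They show that $U$ is an integrable Pfaffian system whose first integrals depend only on $u,\dots,Y^ku$ and the continuous variable. If $X$ is a derivative, then $U\subset X^\perp$, and we are done.

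Let $X$ be a shift. The space $U$ is defined over the field generated by the coefficients of $F$, so it is regular at every site of the chosen solution. Let $\mathbf w^{(i)}$ be a complete set of local first integrals of $U$ at the $i$-th site. Since $X^iU=U$, the germs $X^i\mathbf w^{(i)}$ and $\mathbf w^{(0)}$ are submersions defining the same foliation. Hence $X^i\mathbf w^{(i)}=\Phi_i(\mathbf w^{(0)})$ for an invertible germ $\Phi_i$. The components of $\Phi_i^{-1}(\mathbf w^{(i)})$ are $X$-integrals. For $n$ of them the leading coefficients are independent at $i=0$, and then at every $i$ by the chain rule.

(c) The $Y$-integrals show that $T_Y$ has finite codimension in $\A_X^n\theta$. Since $M=\A_X^n\theta+\A_Y^n\theta$, the module $N=M/T_Y$ is finitely generated over $\A_Y$, hence free of rank $n$. The contact parts of the differentials of the $X$-integrals form a column $\omega=Bv$, where $v$ is a basis of $N$ and $B$ is non-degenerate. Write $Xv=Gv$. Then $X(B)=-BG$ if $X$ is a derivative, and $X(B)=BG^{-1}$ if $X$ is a shift. The proof of Lemma \ref{lem:descent} is valid over $\A_Y$. As in Proposition \ref{prop:drivers}, we obtain a basis $v_0$ of $N$ which is killed, respectively fixed, by $X$. Writing $\theta=Sv_0$ gives a non-degenerate matrix $S$ of $X$-drivers. The $Y$-drivers are obtained in the same way.
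\end{proof}

\begin{remark}
For $n=1$, Adler and Startsev \cite{AS99} proved that an integral forces the sequence of Laplace invariants to terminate, and constructed drivers from integrals. A vanishing Laplace invariant gives a non-zero torsion form, so Theorem \ref{th:lattice}(a) is a converse to their result. Parts (a) and (b) supply the passage from drivers to genuine integrals left open in \cite{St17b}, provided that integrals are allowed to depend on the site.
\end{remark}

\begin{thebibliography}{CDSK13}

\bibitem[AS99]{AS99} V.E. Adler, S.Ya. Startsev, \emph{Discrete analogues of the Liouville equation}, Theor. Math. Phys. 121 (1999), 1484--1495.

\bibitem[AFV09]{AFV09} I.M. Anderson, M.E. Fels, P.J. Vassiliou, \emph{Superposition formulas for exterior differential systems}, Adv. Math. 221 (2009), 1910--1963.

\bibitem[AJ97]{AJ97} I.M. Anderson, M. Jur\'a\v{s}, \emph{Generalized Laplace invariants and the method of Darboux}, Duke Math. J. 89 (1997), 351--375.

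\bibitem[AK97]{AK97} I.M. Anderson, N. Kamran, \emph{The variational bicomplex for hyperbolic second-order scalar partial differential equations in the plane}, Duke Math. J. 87 (1997), 265--319.

\bibitem[AKM96]{AKM96} E. Aranda-Bricaire, \"U. Kotta, C.H. Moog, \emph{Linearization of discrete-time systems}, SIAM J. Control Optim. 34 (1996), 1999--2023.

\bibitem[AMP95]{AMP95} E. Aranda-Bricaire, C.H. Moog, J.-B. Pomet, \emph{A linear algebraic framework for dynamic feedback linearization}, IEEE Trans. Automat. Control 40 (1995), 127--132.

\bibitem[CDSK12]{CDSK12} S. Carpentier, A. De Sole, V.G. Kac, \emph{Rational matrix pseudodifferential operators}, arXiv:1206.4165.

\bibitem[CDSK13]{CDSK13} S. Carpentier, A. De Sole, V.G. Kac, \emph{Singular degree of a rational matrix pseudodifferential operator}, arXiv:1308.2647.

\bibitem[CI09]{CI09} J.N. Clelland, T.A. Ivey, \emph{B\"acklund transformations and Darboux integrability for nonlinear wave equations}, Asian J. Math. 13 (2009), 15--64.

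\bibitem[Gou98]{Gou98} E. Goursat, \emph{Le\c{c}ons sur l'int\'egration des \'equations aux d\'eriv\'ees partielles du second ordre}, vol. II, Hermann, Paris, 1898.

\bibitem[HTT08]{HTT08} R. Hotta, K. Takeuchi, T. Tanisaki, \emph{$D$-modules, perverse sheaves, and representation theory}, Birkh\"auser, Boston, 2008.

\bibitem[SS08]{SS08} V.V. Sokolov, S.Ya. Startsev, \emph{Symmetries of nonlinear hyperbolic systems of the Toda chain type}, Theor. Math. Phys. 155 (2008), 802--811.

\bibitem[SZ95]{SZ95} V.V. Sokolov, A.V. Zhiber, \emph{On the Darboux integrable hyperbolic equations}, Phys. Lett. A 208 (1995), 303--308.

\bibitem[St17a]{St17a} S.Ya. Startsev, \emph{Formal integrals and Noether operators of nonlinear hyperbolic partial differential systems admitting a rich set of symmetries}, SIGMA 13 (2017), 034, arXiv:1511.09418.

\bibitem[St17b]{St17b} S.Ya. Startsev, \emph{On relationships between symmetries depending on arbitrary functions and integrals of discrete equations}, J. Phys. A 50 (2017), arXiv:1611.02235.

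\bibitem[ZS01]{ZS01} A.V. Zhiber, V.V. Sokolov, \emph{Exactly integrable hyperbolic equations of Liouville type}, Russian Math. Surveys 56 (2001), 61--101.

\bibitem[ZSt03]{ZSt03} A.V. Zhiber, S.Ya. Startsev, \emph{Integrals, solutions, and existence problems for Laplace transformations of linear hyperbolic systems}, Math. Notes 74 (2003), 803--811.

\end{thebibliography}

\end{document}
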